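# A short proof of the Pham–Temam uniqueness theorem for the SKT system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham and Temam proved uniqueness of weak solutions of the Shigesada–Kawasaki–Teramoto (SKT) system in dimension $d\le4$ by solving a backward parabolic system with unbounded coefficients. We prove their theorem with one pointwise inequality and one explicit test function. The whole proof is Section 2. Two supplements give continuous dependence on the data, and uniqueness of very weak $L^2$ solutions in every dimension.

## 1. The theorem and its background

Let $\Omega\subset\mathbb R^d$ be a bounded domain and $\Omega_T=\Omega\times(0,T)$. The SKT system for $u=(u_1,u_2)\ge0$ is

$$
\partial_tu_i=\Delta p_i(u)+f_i(u),\qquad i=1,2,
$$

with homogeneous Dirichlet or homogeneous Neumann conditions. Here

$$
\begin{aligned}
p_i(u)&=d_iu_i+A_i(u), & A_i(u)&=u_i(a_{i1}u_1+a_{i2}u_2),\\
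f_i(u)&=r_iu_i-B_i(u), & B_i(u)&=u_i(b_{i1}u_1+b_{i2}u_2).
\end{aligned}
$$

As in [1], all coefficients are nonnegative constants, and throughout

$$
0<a_{12}a_{21}<64\,a_{11}a_{22}. \tag{1}
$$

Let $V=H_0^1(\Omega)$ in the Dirichlet case and $V=H^1(\Omega)$ in the Neumann case, with $(\phi,\psi)_V=\int_\Omega(\nabla\phi\cdot\nabla\psi+\phi\psi)$. Let $D$ be the space of $H^2(\Omega)$ functions satisfying the boundary condition. Let $R=(1-\Delta)^{-1}:V'\to V$ be the Riesz isometry, defined by

$$
(Rg,\psi)_V=\langle g,\psi\rangle\qquad(\psi\in V).
$$

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Constants $C$ depend only on $\Omega$ and the coefficients.

In Sections 1–3 we take $d\le4$ and use two standard facts:

- **(S)** $V\subset L^4(\Omega)$ continuously, and hence $L^{4/3}(\Omega)\subset V'$.
- **(E)** $R$ maps $L^2(\Omega)$ into $D$.

Both hold, for example, if $\Omega$ is $C^{1,1}$ or convex [13]. Pham and Temam leave the regularity of $\partial\Omega$ implicit. They use (S) in their Lemma 2.1 and $H^2$ regularity in their Proposition 2.1.

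**Definition.** A *weak solution* is a nonnegative $u\in L^4(\Omega_T)^2$ with $\partial_tu\in L^{4/3}(\Omega_T)^2$ such that, for almost every $t$,

$$
\int_\Omega\partial_tu_i\,\psi=\int_\Omega\big(p_i(u)\,\Delta\psi+f_i(u)\,\psi\big)
\qquad(\psi\in D,\ i=1,2). \tag{2}
$$

Such a $u$ belongs to $W^{1,4/3}(0,T;L^{4/3}(\Omega)^2)$, so $u(0)$ is defined.

**Theorem 1.** *Let $d\le4$. Any two weak solutions $u,v$ satisfy, for $0\le t\le T$,*

$$
\|u(t)-v(t)\|_{V'}\le C\exp\Big(C\int_0^t\big(1+\|u+v\|_2\big)\,d\tau\Big)\,\|u(0)-v(0)\|_{V'}.
$$

*In particular, there is at most one weak solution with a given initial value.*

This contains the main theorem of Pham and Temam [1, Theorem 2.1], which asserts uniqueness among nonnegative solutions with $u\in L^\infty(0,T;H^1(\Omega)^2)$ and $\partial_tu\in L^{4/3}(\Omega_T)^2$. Their solutions lie in $L^4(\Omega_T)^2$ by (S). Their weak formulation gives (2) on taking test functions $\eta(t)\psi(x)$, with $\psi$ in a countable dense subset of $D$.

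### Previous results

The proof in [1] uses the adjoint method. It truncates the coefficients of a backward linear system and invokes an existence theorem for parabolic systems. It then derives three uniform estimates, passes to a weak limit, and uses the limit as a test function.

Le [3] extended that method to more general systems. For SKT with Dirichlet conditions and $d_1,d_2>0$, his theorem covers very weak solutions in $L^4(\Omega_T)\cap L^\infty(0,T;L^q)$, where $q\ge d/2$ and $q>1$. His proof also approximates and solves the adjoint system. See [4] for his results on degenerate systems. These adjoint arguments are the only earlier proofs I know of the Pham–Temam theorem or of its Dirichlet case.

Testing with the inverse Laplacian of a difference is the classical $H^{-1}$ method for the porous medium equation; see Brezis [5]. Chen and Jüngel [6] used it for cross-diffusion systems in which a weighted total density solves a closed equation. Bansaye, Moussa and Muñoz-Hernández [7] proved $H^{-1}$ stability for bounded SKT solutions on the torus, without reactions or self-diffusion, under a smallness condition. Weak–strong uniqueness theorems [8, 9] allow other coefficients, but require one solution to be bounded and more regular. The results of [5–9] do not contain the theorem of [1].

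### What is new

The main contribution is the proof of Theorem 1. The $H^{-1}$ method is classical, and the positivity behind (1) is due to Yagi [10]; we reprove the latter. The observation is that the dissipation and all the nonlinear error terms carry the same weight $|u+v|$. Completing one square therefore closes the estimate, even for unbounded solutions with reactions.

No adjoint problem, parabolic existence theory, approximation or compactness argument is needed. The proof treats both boundary conditions at once and never uses $\nabla u$. It also covers $d_i=0$, which the hypotheses of [1] allow but which the estimates there, as written, exclude.

To my knowledge, the extension in Theorem 3 is also new.

## 2. Proof of Theorem 1

Put $w=u-v$ and $s=u+v$, so that $s_1,s_2\ge0$. Write $\delta A=A(u)-A(v)$, and similarly $\delta B$, $\delta p$, $\delta f$.

**Step 1: a pointwise inequality.** By (1), all $a_{ij}$ are positive and we can choose $\theta$ with

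$$
\frac{a_{12}^2}{8a_{11}a_{21}}<\theta<\frac{8a_{12}a_{22}}{a_{21}^2}.
$$

Set $\theta_1=1$ and $\theta_2=\theta$. The identity $2(u_iu_j-v_iv_j)=s_iw_j+s_jw_i$ gives $|\delta A|+|\delta B|\le C|s||w|$ and

$$
\begin{aligned}
2\sum_i\theta_i\,\delta A_i\,w_i
={}&s_1\big(2a_{11}w_1^2+a_{12}w_1w_2+\theta a_{21}w_2^2\big)\\
&+s_2\big(a_{12}w_1^2+\theta a_{21}w_1w_2+2\theta a_{22}w_2^2\big).
\end{aligned}
$$

By the choice of $\theta$, both quadratic forms have negative discriminant, so they are positive definite. Hence there are constants $\alpha,K>0$ such that, for every $z\in\mathbb R^2$,

$$
\sum_i\theta_i\big[\delta A_i\,(z_i-w_i)-\delta B_i\,z_i\big]
\le|s|\big(K|w||z|-\alpha|w|^2\big)
\le\frac{K^2}{4\alpha}\,|s||z|^2. \tag{3}
$$

**Step 2: the test function.** Let

$$
\phi_i=Rw_i,\qquad E(t)=\sum_i\theta_i\|\phi_i\|_V^2=\sum_i\theta_i\|w_i\|_{V'}^2 .
$$

By (S), $\phi_i\in W^{1,4/3}(0,T;V)$, so $E$ is absolutely continuous. By (E), for almost every $t$ we have $\phi_i(t)\in D$ and $\Delta\phi_i=\phi_i-w_i$. Subtract the equations (2) for $u$ and $v$, and take $\psi=\phi_i(t)$. The left side is $\int_\Omega\partial_tw_i\,\phi_i=(\partial_t\phi_i,\phi_i)_V$, so

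$$
\frac12\frac{d}{dt}\|\phi_i\|_V^2=\int_\Omega\big[\delta p_i\,(\phi_i-w_i)+\delta f_i\,\phi_i\big]. \tag{4}
$$

Since $\int_\Omega w_i\phi_i=\|\phi_i\|_V^2$, the linear parts of $p_i$ and $f_i$ contribute $(d_i+r_i)\|\phi_i\|_V^2-d_i\|w_i\|_2^2$. Multiply (4) by $\theta_i$, sum, and bound the quadratic parts by (3) with $z=\phi$:

$$
E'\le CE+C\int_\Omega|s||\phi|^2. \tag{5}
$$

By Cauchy–Schwarz and (S), the integral is at most $\|s\|_2\|\phi\|_4^2\le C\|s\|_2E$. Thus $E'\le C(1+\|s\|_2)E$. Since $\|s\|_2\in L^1(0,T)$, Gronwall's lemma proves the theorem. ∎

## 3. First supplement: continuous dependence

Pham and Temam also state a well-posedness result [1, Theorem 3.1]. Its existence part is quoted from their earlier paper [2], and is neither used nor reproved here. Its uniqueness part follows from Theorem 1.

Its remaining assertion is continuity of $u(0)\mapsto u(t)$. The data carry the $L^q$ norm, with $q=\max\{2d/(6-d),\,4d/(d+2)\}$. The solution is measured against $H^1$ functions, which in their proof satisfy the compatible boundary condition; this is the $V'$ norm. Since $q\ge4/3$, we have $L^q\subset V'$, so that assertion follows from the next one.

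**Corollary 2.** *For each weak solution $u$ there are $\varepsilon,M>0$ such that every weak solution $v$ with $\|u(0)-v(0)\|_{V'}<\varepsilon$ satisfies*

$$
\sup_{0\le t\le T}\|u(t)-v(t)\|_{V'}\le M\|u(0)-v(0)\|_{V'}.
$$

*The constants $\varepsilon$ and $M$ do not depend on $v$.*

*Proof.* The middle expression in (3) is positive only if $|w|<K|z|/\alpha$, and then $|s|=|2u-w|\le2|u|+C|z|$. So we may replace $|s|$ by $|u|+|\phi|$ in (5). As before, this gives

$$
E'\le C\big(1+\|u\|_2+\sqrt E\,\big)E.
$$

Put $L=\exp\big(C\int_0^T(2+\|u\|_2)\,dt\big)$. As long as $E\le1$, Gronwall's lemma gives $E\le LE(0)$. If $LE(0)<1$, the continuous function $E$ therefore never reaches $1$, and the bound holds on $[0,T]$. ∎

## 4. Second supplement: all dimensions, no regularity

This section is not needed for the Pham–Temam theorem. It shows that (3) also gives uniqueness without their restrictions on dimension and regularity.

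Let $d\ge1$ be arbitrary and let $\partial\Omega$ be smooth. A *very weak solution* with initial value $u^0$ is a nonnegative $u\in L^2(\Omega_T)^2$ such that

$$
\int_\Omega\big(u_i(t)-u_i^0\big)\psi=\int_0^t\!\!\int_\Omega\big(p_i(u)\Delta\psi+f_i(u)\psi\big)
\quad\text{for a.e. }t, \tag{6}
$$

for $i=1,2$ and each $\psi\in C^\infty(\overline\Omega)$ satisfying the boundary condition. Square integrability of $u$ is exactly what makes $p(u)$ integrable.

**Theorem 3.** *Let $0\le u^0\in L^q(\Omega)^2$ with $q>\max\{1,d/2\}$. There is at most one very weak solution with initial value $u^0$.*

We use the following standard facts [14, Chapters 1–2]. The Dirichlet and Neumann heat kernels are symmetric and nonnegative, have mass at most $1$, and are bounded by $C(1+t^{-d/2})$. Hence $R=\int_0^\infty e^{-t}e^{t\Delta}\,dt$ has a symmetric nonnegative kernel and satisfies $R1\le1$. It is also bounded from $L^a$ to $L^b$ whenever $1\le a\le b\le\infty$ and $1/a-1/b<2/d$. In particular, $Ru_i^0\in L^\infty$, and $R^k:L^1\to L^\infty$ is bounded for any integer $k>d/2$.

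Step 1 below adapts an idea of Lepoutre, Pierre and Rolland [11]. Step 2 is a form of the Pierre–Schmitt duality estimate [12]. Step 4 uses Picone's classical identity.

*Proof.* Fix a very weak solution $u$ and an index $i$. Write $y=Ru_i\ge0$, $p=p_i(u)\ge0$ and $f=f_i(u)$. In (6), take $\psi=Rg$, with $g$ in a countable uniformly dense subset of $C_c^\infty(\Omega)$. Elliptic regularity makes these functions admissible, and $\Delta\psi=Rg-g$. We obtain, in $L^1(\Omega)$ and for almost every $t$,

$$
y(t)=Ru_i^0+\int_0^t\big[R(p+f)-p\big]\,d\tau. \tag{7}
$$

**Step 1: $y$ is bounded.** Since $f\le r_iu_i$, (7) gives $\partial_ty\le r_iy+Rp-p$. Put $\Pi(t)=\int_0^te^{-r_i\tau}p\,d\tau\ge0$ and $m=\|Ru_i^0\|_\infty$. Then

$$
0\le e^{-r_it}y(t)\le m+R\Pi(t)-\Pi(t).
$$

In particular $\Pi\le m+R\Pi$, and iteration gives $\Pi\le km+R^k\Pi$. Since $\|\Pi(t)\|_1\le\|p\|_{L^1(\Omega_T)}$, taking $k>d/2$ shows that $\Pi$ is bounded on $\Omega_T$. The displayed inequality then gives $y\in L^\infty(\Omega_T)$.

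**Step 2: $u_i\in L^3(\Omega_T)$.** For $t<0$ set $u_i=u_i^0$, $y=Ru_i^0$ and $p=f=0$. Let $Y$ be an upper bound for the extended $y$. Write $g^h(t)=h^{-1}\int_{t-h}^tg\,d\tau$. By (7),

$$
p^h=R(p+f)^h-\frac{y(t)-y(t-h)}{h}.
$$

Multiply by $U_h=u_i(t)+u_i(t-h)\ge0$ and integrate over $\Omega_T$. In the first term on the right, move $R$ onto $U_h$ and use $0\le RU_h\le2Y$. For the second, symmetry of $R$ gives

$$
\int_\Omega U_h\,\big(y(t)-y(t-h)\big)=e(t)-e(t-h),\qquad e(t)=\int_\Omega u_iy\ge0,
$$

whose time integral telescopes. Therefore

$$
\iint_{\Omega_T}U_h\,p^h\le2Y\|p+f\|_{L^1(\Omega_T)}+\int_\Omega u_i^0\,Ru_i^0.
$$

As $h\to0$, we have $U_h\to2u_i$ and $p^h\to p$ in $L^1(\Omega_T)$, hence almost everywhere along a sequence. Fatou's lemma gives $u_ip\in L^1(\Omega_T)$. Since $u_ip\ge a_{ii}u_i^3$, the claim follows.

**Step 3: inequality (5) holds.** Let $u,v$ be two very weak solutions with initial value $u^0$, and use the notation of Section 2. By (7) and Step 2,

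$$
\phi_i(t)=\int_0^tF_i\,d\tau,\qquad F_i=R(\delta p_i+\delta f_i)-\delta p_i\in L^{3/2}(\Omega_T).
$$

Extend $w_i,\phi_i,F_i$ by zero for $t<0$. Symmetry of $R$ gives

$$
\frac{\|\phi_i(t)\|_V^2-\|\phi_i(t-h)\|_V^2}{h}
=\int_\Omega\big(w_i(t)+w_i(t-h)\big)F_i^h(t).
$$

As $h\to0$, the two factors converge to $2w_i$ in $L^3(\Omega_T)$ and to $F_i$ in $L^{3/2}(\Omega_T)$. Hence $\frac{d}{dt}\|\phi_i\|_V^2=2\int_\Omega w_iF_i$ in the sense of distributions on $(-\infty,T)$, with an integrable right side. Moving $R$ onto $w_i$ turns this identity into (4).

Thus $E$ has an absolutely continuous representative with $E(0)=0$. Inequality (5) follows from (3) and (4) as before.

**Step 4: a substitute for (S).** Let $\mu=s_1+s_2\ge|s|$. By Step 1 there is a constant $N$ such that, for almost every $t$, the function $\eta=R\mu(t)\in V$ satisfies $0\le\eta\le N$. For bounded $\psi\in V$ and $\varepsilon>0$, test the equation $\eta-\Delta\eta=\mu$ with $\psi^2/(\eta+\varepsilon)\in V$:

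$$
\int_\Omega\frac{\mu\psi^2}{\eta+\varepsilon}
=\int_\Omega\Big(\frac{\eta\psi^2}{\eta+\varepsilon}+|\nabla\psi|^2
-\Big|\nabla\psi-\frac{\psi\nabla\eta}{\eta+\varepsilon}\Big|^2\Big)
\le\|\psi\|_V^2.
$$

Hence $\int_\Omega\mu\psi^2\le N\|\psi\|_V^2$. Truncation and monotone convergence extend this to all $\psi\in V$.

Applying it to $\psi=\phi_i$ in (5) gives $E'\le C(1+N)E$. Since $E(0)=0$, we conclude that $E=0$, and so $u=v$. ∎
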